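\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie g}
\newcommand{\h}{\lie h}
\newcommand{\z}{\lie z}
\newcommand{\m}{\lie m}
\newcommand{\kk}{\Bbbk}
\newcommand{\U}{\mathcal U}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Strongly $F$-regular shells]{Strong $F$-regularity of shells and representation varieties of semisimple groups}
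\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13A35, 53D20; Secondary 14B05, 14M35, 20G15}
\keywords{moment map, strong $F$-regularity, rational singularities, representation variety}

\begin{abstract}
Let $G$ be a semisimple group and let $\pi$ be the fundamental group of a closed orientable surface of genus $g\geq 2$. Over $\mathbb C$, Herbig, Schwarz and Seaton proved that $\Hom(\pi,G)$ and the zero fiber of the moment map of $g$ copies of the adjoint module have rational singularities. We show that in very good characteristic $p$ these schemes are strongly $F$-regular. The same holds for all fibers of the moment map and of the product of commutators $G^{2g}\to G$. For classical groups there is no further restriction on $p$, $g$ or the rank. For exceptional groups we assume that $g\geq5$ or that $p$ exceeds an absolute constant, so only finitely many triples (simple type, $g$, $p$) remain open.
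\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple group over an algebraically closed field $\kk$, with Lie algebra $\g$. A $G$-module $V$ has a moment map $V\oplus V^*\to\g^*$, whose zero fiber $N_V$ is called the \emph{shell}. When $\g\simeq\g^*$ and $V=g\,\g$ is the sum of $g$ copies of $\g$, the moment map is
\[
\mu\colon\g^{2g}\to\g,\qquad (X_1,Y_1,\dots,X_g,Y_g)\mapsto[X_1,Y_1]+\dots+[X_g,Y_g].
\]
Its multiplicative counterpart is
\[
\Phi\colon G^{2g}\to G,\qquad(a_1,b_1,\dots,a_g,b_g)\mapsto a_1b_1a_1^{-1}b_1^{-1}\cdots a_gb_ga_g^{-1}b_g^{-1}.
\]
The fiber $\Phi^{-1}(1)$ is the representation variety $\Hom(\pi,G)$ of the surface group $\pi$ of genus $g$.

In characteristic zero, Aizenbud and Avni \cite{AA} proved that $\mu^{-1}(0)$ and $\Hom(\pi,G)$ have rational singularities for large $g$. Their bound was lowered in \cite{Kapon,GH}, and Budur \cite{Budur} reached $g\geq2$ in type $A$. Herbig, Schwarz and Seaton \cite[Theorems 4.7 and 7.1]{HSS} reached $g\geq 2$ for every semisimple group.

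From now on $\kk$ has characteristic $p>0$. We study a stronger property, \emph{strong $F$-regularity}. Strongly $F$-regular rings are normal, Cohen--Macaulay and pseudo-rational, and a complex variety whose reductions are strongly $F$-regular has rational singularities \cite{HH,Smith}. By the converse for Gorenstein rings \cite{Hara,MS}, the results of \cite{HSS} give strong $F$-regularity when $p$ exceeds an unspecified bound depending on $G$. They give no information on a fixed prime, since their proof goes through jet schemes. Our first result is the following (Theorem \ref{thm:lie} and Corollary \ref{cor:V}).

\begin{mainthm}\label{thm:A}
There is an absolute constant $p_0$ with the following property. Let $G$ be semisimple, let $p$ be very good for $G$, and let $g\geq2$. If $G$ has an exceptional factor, assume that $g\geq5$ or $p\geq p_0$. Let $V$ be a $G$-module in which each simple ideal of $\g$ occurs at least $g$ times as a composition factor, for example $V=g\,\g$. Then the moment map of $V$ is flat, and all of its fibers, including $N_V$, are strongly $F$-regular.
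\end{mainthm}

Recall that $p$ is very good if $p\nmid n+1$ for factors of type $A_n$, if $p\neq 2$ for types $B$, $C$, $D$, if $p\geq7$ for $E_8$, and if $p\geq5$ for the other exceptional types. From Theorem \ref{thm:A} and a computation at closed orbits we obtain the following (\S\ref{sec:group}).

\begin{mainthm}\label{thm:B}
Let $G$, $p$ and $g$ be as in Theorem \ref{thm:A}. Then $\Phi$ is flat and all of its fibers are strongly $F$-regular. In particular, $\Hom(\pi,G)$ is a strongly $F$-regular local complete intersection of pure dimension $(2g-1)\dim G$.
\end{mainthm}

Thus for orthogonal and symplectic groups both theorems hold in every rank, every genus $g\geq2$ and every odd characteristic. The bound $g\geq2$ is optimal, as neither map is flat for $g=1$. Some condition on $p$ is also needed: for $\lie{sl}_2$ in characteristic $2$, the map $\mu$ is not dominant.

We expect the extra hypothesis for exceptional groups to be unnecessary, but we have not been able to remove it. The undecided cases are the five exceptional types with $2\leq g\leq4$ and $p<p_0$. We know no explicit value of $p_0$. Its existence is the only place where a theorem of \cite{HSS} is used.

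The main step is to find weights for which the components of $\mu$ have squarefree, pairwise coprime initial monomials. Degenerations of $\mu$ by weights go back to \cite{AA}, where $g$ is large. Initial terms are a standard source of Frobenius splittings \cite{Knutson09,PTW}; see \cite{Kad,Chau} for the $F$-singularities of schemes defined by entries of a single matrix commutator. For $\lie{gl}_n$ one finds suitable weights quickly by combining Strassen's degeneration of matrix multiplication \cite{Strassen} with Knutson's degeneration of the commutator \cite{Knutson05}. We include that case because $\lie{gl}_n$ occurs in centralizers. Most of the work concerns the other types. There we pass from $F$-purity to strong $F$-regularity by comparing the splitting prime with the null cone, which is isotropic by the argument familiar from Lusztig's nilpotent varieties \cite{Lusztig}. The reduction of $\Phi$ to moment maps follows the idea of \cite{Goldman} and \cite[\S7.1]{HSS}. We carry it out by a direct calculation that applies to every fiber and needs no slice theorem.

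Section \ref{sec:back} collects the tools from commutative algebra. The weights are constructed in \S\ref{sec:initial}, and \S\ref{sec:local} treats the quadratic parts of $\mu$ and $\Phi$. Theorem \ref{thm:A} is proved in \S\ref{sec:adjoint} and Theorem \ref{thm:B} in \S\ref{sec:group}. Throughout, FFR stands for ``flat with strongly $F$-regular fibers.''

\section{Background}\label{sec:back}

\subsection{FFR maps}
The letter $q$ denotes a power of $p$, and points are closed points. An $F$-finite local domain $\mathcal R$ is \emph{strongly $F$-regular} if for each $u\neq0$ there is a $q$ such that the map $\mathcal R\to\mathcal R^{1/q}$, $1\mapsto u^{1/q}$, splits. A morphism $f$ of smooth varieties is \emph{FFR at $x$} if it is flat at $x$ and the fiber through $x$ is strongly $F$-regular at $x$. It is \emph{FFR} if this holds at every point.

Let $(\mathcal O,\m)$ be the local ring at $x$, and let $f_1,\dots,f_c\in\m$ be the pullbacks of local coordinates at $f(x)$. Put $F=f_1\cdots f_c$ and $\mathcal R=\mathcal O/(f_1,\dots,f_c)$. We use the following criteria; see \cite{Fedder}, \cite{Glassbrenner} and \cite[Theorem 3.3]{HH}.

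\begin{theorem}\label{thm:fedder}
\begin{enumerate}
\item If $F^{q-1}\notin\m^{[q]}$ for some $q>1$, then the $f_i$ form a regular sequence and $\mathcal R$ is $F$-pure.
\item If $uF^{q-1}\notin\m^{[q]}$ for some $q>1$ and $\mathcal R_u$ is strongly $F$-regular, then so is $\mathcal R$.
\item If $f$ is FFR at $x$ and $u\neq0$ in $\mathcal R$, then $uF^{q-1}\notin\m^{[q]}$ for all large $q$.
\end{enumerate}
\end{theorem}

Consequently $f$ is FFR at $x$ if and only if
\begin{equation}\label{eq:crit}
uF^{q-1}\notin\m^{[q]}\quad\text{for some $c\times c$ Jacobian minor $u$ of $f$ and some $q>1$,}
\end{equation}
and then the same holds for all large $q$.

Given negative real weights for local coordinates at $x$, the \emph{initial form} of a power series is the sum of its terms of highest weight. For homogeneous polynomials we allow arbitrary real weights, since adding a constant to all weights changes nothing.

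\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item The set of points where $f$ is FFR is open. In particular, a homogeneous map which is FFR at $0$ is FFR.
\item If $\iota$ is a morphism of smooth varieties and $f\circ\iota$ is FFR at $y$, then $f$ is FFR at $\iota(y)$.
\item Products of FFR maps are FFR, and the property is \'etale local on source and target.
\item If the initial forms of the $f_i$ define a map which is FFR at $0$, then $f$ is FFR at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebras $\mathcal O_x/\m_x^{[q]}$ are the fibers of a vector bundle, and $u\prod_i(f_i-f_i(x))^{q-1}$ is a section of it. So \eqref{eq:crit} is an open condition, giving (1). For (2), the Jacobian minors of $f\circ\iota$ lie in the ideal generated by the pullbacks of those of $f$. Part (3) is immediate from \eqref{eq:crit}. For (4), a nonzero Jacobian minor of the initial forms is the initial form of the corresponding minor of $f$, and $\m^{[q]}$ is a monomial ideal.
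\end{proof}

For example, \eqref{eq:crit} shows that the quadric $x_1y_1+x_2y_2$ is FFR.

\subsection{The splitting prime}
We say that quadrics $f_1,\dots,f_c$ have \emph{disjoint initial terms} if, for some weights, their initial forms are nonzero multiples of squarefree, pairwise coprime monomials.

\begin{lemma}\label{lem:center}
Let $N\subset\kk^{2c+d}$ be defined by $c$ quadrics with disjoint initial terms, and suppose that $N$ is not strongly $F$-regular. Then there is an irreducible closed cone $C\subset N$ such that
\begin{enumerate}
\item $N$ is not strongly $F$-regular at any point of $C$,
\item $C$ is stable under the linear automorphisms of $N$, and
\item either $\dim C>d$, or $C$ is a linear subspace of dimension $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the ideal of polynomials $u$ such that $uF^{q-1}\in\m^{[q]}$ for all $q$. As $N$ is $F$-pure, $\mathcal P$ is a homogeneous prime, the splitting prime of Aberbach and Enescu \cite{AE}. Let $C$ be its zero set. Then (2) is clear, and (1) follows from Theorem \ref{thm:fedder}(2).

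Let $\operatorname{Tr}$ be the Frobenius trace of the polynomial ring, and put $\phi(u)=\operatorname{Tr}(uF^{p-1})$. Then $\mathcal P$ consists of the $u$ all of whose multiples are sent into $\m$ by every power of $\phi$. Hence $\phi$ induces a $p^{-1}$-linear map of $\kk[C]$. Let $z_1,\dots,z_d$ be the variables absent from the initial terms. The initial monomial of $z_1\cdots z_dF$ is the product of all the variables, so $\phi((z_1\cdots z_d)^{p-1})$ is a nonzero constant.

If $z_1r=0$ or $r^p=0$, then applying $\phi$ to $r^p(z_1\cdots z_d)^{p-1}$ gives $r=0$. Moreover, $u\mapsto\phi(z_1^{p-1}u)$ descends modulo $z_1$, so the argument can be repeated. Thus $z_1,\dots,z_d$ is a regular sequence in $\kk[C]$ with reduced quotient, and $\dim C\geq d$. If equality holds, this graded quotient is $\kk$. Then $\kk[C]$ is generated by $d$ linear forms, and $C$ is linear.
\end{proof}

\subsection{Conventions on groups}\label{subsec:groups}
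In very good characteristic central isogenies are \'etale, and so is $\SL_n\times\mathbb G_m\to\GL_n$. By Lemma \ref{lem:ops}, it suffices to study $\mu$ and $\Phi$ for the following subgroups $G\subset\GL(E)$.
\begin{itemize}
\item The \emph{classical groups}: $\GL(E)$ with $p$ arbitrary, and $\Sp(E)$ or $\SO(E)$ with $p$ odd (and $\dim E\geq3$ for $\SO(E)$).
\item The adjoint \emph{exceptional groups}, with $p$ good and $E=\g$.
\end{itemize}
For $\GL(E)$ we take $\lie{sl}(E)$ and $\SL(E)$ as the targets of $\mu$ and $\Phi$. In all cases the form $\langle u,u'\rangle=\tr(uu')$ is nondegenerate on $\g$. By Lemma \ref{lem:ops}(1) and (2), if $\mu$ is FFR for some $g$, then it is FFR for all larger $g$.

\section{Initial terms of the moment map}\label{sec:initial}

In this section $g=2$. We write $w$ for the weight of a monomial. Fix $M\gg n$. The entries of an $n\times n$ matrix $P$ will always have the weights
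\[
w(P_{ik})=-(i+k)^2-M(i+k),
\]
which are invariant under transposition. With $\lambda(\kappa,s)=(2\kappa+M)s-\kappa^2$, we have
\begin{equation}\label{eq:square}
w(P_{ik})+\lambda(\kappa,k+j)=(2\kappa+M)(j-i)-(i+k-\kappa)^2.
\end{equation}
As a function of $k$, this has its only maximum at $k=\kappa-i$.

\subsection{The general linear algebra}

\begin{proposition}\label{prop:gl}
For $\g=\lie{gl}_n$ and any $p$, the map $\mu$ is FFR.
\end{proposition}

\begin{proof}
Let $\delta\in\{0,1\}$, and give a second matrix $P'$ the weights $w(P'_{kj})=\lambda(j+\delta,k+j)$. Up to terms bounded independently of $M$, the monomials $P_{ik}P'_{kj}$ have weight $M(j-i)$ and the monomials $P'_{ik}P_{kj}$ have weight $M(i-j)$. So for $i<j$ the initial monomial of $[P,P']_{ij}$ is
\[
P_{ik}P'_{kj},\qquad k=j+\delta-i.
\]
If $\delta=1$, this is also true for $i=j>1$, because $w(P_{ik}P'_{ki})=-(k-1)^2$. Each of the two factors determines $(i,j)$.

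Use these weights with $\delta=1$ for $(X_1,Y_1)$ and with $\delta=0$ for $(X_2^t,Y_2^t)$. Then add a large multiple of $j-i+\frac14$ to the weights of the $(i,j)$ entries of $X_1$ and $Y_1$. Now the first commutator dominates $\mu_{ij}$ for $i\leq j$, and the second dominates for $i>j$. Hence the components $\mu_{ij}$, $(i,j)\neq(1,1)$, have disjoint initial terms.

The entries of $Y_2$ in these terms lie below the diagonal. Let $u$ be the discriminant of $Y_2$. After the entries of $Y_2$ above the diagonal are set to zero, $u$ is a nonzero polynomial in the diagonal entries. Taking initial forms shows that $uF^{q-1}\notin\m^{[q]}$ for large $q$.

By Theorem \ref{thm:fedder}(2), it remains to show that $\mu$ is FFR wherever $u\neq0$. Replacing a point by $(tX_1,tY_1,t^2X_2,Y_2)$ multiplies $\mu$ by $t^2$. So by openness we need only consider $(0,0,0,s)$, with $s$ diagonal and with distinct eigenvalues. Restrict $\mu$ to the points where $Y_2=s$ and where $X_1$, $Y_1$ are supported on the entries $(i,i\pm1)$. The lowest degree forms of the off-diagonal components are $(s_j-s_i)(X_2)_{ij}$. The sums $\mu_{11}+\dots+\mu_{ii}$, $i<n$, are quadrics of the form $x_1y_1+x_2y_2$ in disjoint sets of variables. Now apply Lemma \ref{lem:ops}.
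\end{proof}

\subsection{The orthogonal and symplectic algebras}

\begin{proposition}\label{prop:BCD}
Let $p$ be odd and let $\g$ have type $C_n$ with $n\geq2$, $B_n$ with $n\geq3$, or $D_n$ with $n\geq4$. Then the components of $\mu\colon\g^4\to\g$ in a suitable basis have disjoint initial terms.
\end{proposition}

\begin{proof}
Write $\g=\lie{gl}_n\oplus\lie u\oplus\lie u^-$, where $\lie{gl}_n\oplus\lie u$ is the stabilizer of a maximal isotropic subspace. Let $I=\{1,\dots,n\}$, with one more index $*$ in type $B$. In root coordinates, elements of $\lie u$ and $\lie u^-$ are matrices indexed by $I$. They are symmetric in type $C$ and skew in types $B$ and $D$. The entry $(i,j)$ belongs to the root $\pm(\epsilon_i+\epsilon_j)$, where $\epsilon_*=0$. Put $a=\lfloor n/2\rfloor$. Let $\delta=0$ in type $D$ and $\delta=1$ otherwise.

We first study one pair $X=(P,Q,R)$, $Y=(P',Q',R')$. We set $R=0$, and $P'_{ik}=0$ for $k\leq a$. This means that at the end these variables get weights so low that they play no role. The components of $[X,Y]$ in $\lie{gl}_n\oplus\lie u$ are then
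\begin{align*}
\ell_{ij}&=\sum_{k\leq n}P_{ik}P'_{kj}-\sum_{k\leq n}P'_{ik}P_{kj}+\sum_{k\in I}Q_{ik}R'_{kj},\\
u_{ij}&=\sum_{k\leq n}P_{ik}Q'_{kj}\pm\sum_{k\leq n}P_{jk}Q'_{ki}+(\text{terms free of all }Q'_{kl},\ k,l\leq n),\\
u_{i*}&=\sum_{k\leq n}P_{ik}Q'_{k*}+(\text{terms free of }Q'),
\end{align*}
for $i,j\leq n$. The last line occurs only in type $B$.

\smallskip
\emph{Step 1: weights of $P'$, $Q$ and $R'$.}
Define a set $\Xi$ of pairs and a special pair $(s,t)$ as follows.
\[
\begin{array}{l|l|l}
\text{type}&\Xi&(s,t)\\ \hline
C_n&\emptyset&(n,n)\\
B_n,\ n\text{ odd}&\emptyset&(n,*)\\
B_n,\ n\text{ even}&\{(a,a+1)\}&(a+1,*)\\
D_n,\ n\text{ odd}&\{(i,a+1)\mid i\leq a\}\cup\{(a,a+2)\}&(a+1,a+2)\\
D_n,\ n\text{ even}&\{(i,a+1)\mid i\leq a\}&(1,a+1)
\end{array}
\]
Note that $a\geq2$ when $\Xi\neq\emptyset$. Choose $\Omega\gg\Omega'\gg M$. Below, $O(1)$ is bounded in terms of $n$ and $M$.

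Put $\kappa_i=n+\delta+i$ for $i\leq a$ and $\kappa_j=a+1+j$ for $j>a$, except that $\kappa_{a+1}=n+1$ in type $D$. Set
\[
w(P'_{ik})=\lambda(\kappa_i,i+k)\quad(i\leq a<k),\qquad
w(P'_{kj})=\Omega+\lambda(\kappa_j,k+j)\quad(k,j>a).
\]

In types $C$ and $D$ put $\nu_i=i-a-1$. In type $B$ use this formula for $i\leq a$, and put $\nu_*=0$ and $\nu_j=j-a$ for $j>a$. Thus $\nu$ maps $I$ bijectively onto an interval of integers.

Put $\tau_i=\frac12$ for $i<a$, and $\tau_a=\tau_*=0$. For $j>a$, let $\tau_j$ be $-2$, $-\frac34$ or $2$, according as $\Xi$ contains none of the pairs $(i,j)$ with $i\leq a$, only $(a,j)$, or all of them. Let $\sigma_i=\Omega+\tau_i\Omega'$ for $i\leq a$, and $\sigma_i=\tau_i\Omega'$ for the other $i\in I$. Set
\begin{align*}
w(Q_{ik})&=4\nu_i\nu_k-\nu_i^2-\nu_k^2+\sigma_i+\sigma_k-\Omega',\\
w(R'_{ik})&=4\nu_i\nu_k-\nu_i^2-\nu_k^2-\sigma_i-\sigma_k.
\end{align*}
These formulas are symmetric in $i$ and $k$, as they must be. They give
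\begin{equation}\label{eq:QR}
w(Q_{ik}R'_{kj})=\sigma_i-\sigma_j-\Omega'-2(\nu_k-\nu_i-\nu_j)^2+c_{ij},
\end{equation}
where $c_{ij}=O(1)$ does not depend on $k$. Finally, we raise the weight of one variable by $2\Omega'$. This variable is $R'_{st}$ in type $D_n$ with $n$ even, and $Q_{st}$ in all other cases.

\smallskip
\emph{Step 2: the components $\ell_{ij}$ with $i<j$.} We claim that their initial monomials are as follows.
\[
\begin{array}{llll}
(\alpha)&j\leq a:&P'_{ik}P_{kj},&k=\kappa_i-j,\\
(\beta)&i>a\text{ or }(i,j)\in\Xi:&P_{ik}P'_{kj},&k=\kappa_j-i,\\
(\gamma)&i\leq a<j,\ (i,j)\notin\Xi:&Q_{ik}R'_{kj},&\nu_k=\nu_i+\nu_j.
\end{array}
\]
In $(\alpha)$ and $(\beta)$ we have $a<k\leq n$. In $(\gamma)$ we have $\nu_i\leq\nu_k<\nu_j$, and $k=i$ occurs only in type $C$. So all these monomials are present.

If $j\leq a$, the terms $PP'$ vanish and the terms $P'P$ have weight $O(1)$. The terms $QR'$ have weight at most $-\Omega'/2+O(1)$. So \eqref{eq:square} gives $(\alpha)$.

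If $i>a$, the terms $QR'$ have weight $O(\Omega')$. The other terms have weight $\Omega+O(1)$ if $k>a$ and $O(1)$ otherwise. Among the former, $PP'$ dominates $P'P$ because $M\gg n$. So \eqref{eq:square} gives $(\beta)$.

If $i\leq a<j$, the heaviest terms of $[P,P']_{ij}$ are the $P_{ik}P'_{kj}$ with $k>a$, of weight $\Omega+O(1)$. The terms $QR'$ have weight
\[
\Omega+(\tau_i-\tau_j-1)\Omega'+O(1).
\]
The coefficient of $\Omega'$ is negative on $\Xi$ and positive off $\Xi$. The raised variable occurs here only in type $D_n$ with $n$ even and $j=a+1$, and there the coefficient remains at most $-\frac12$. Hence \eqref{eq:square} and \eqref{eq:QR} give the rest of the claim.

Each variable in the list determines its pair $(i,j)$. For $(\alpha)$ and $(\beta)$, this is because $\kappa$ is injective on $\{1,\dots,a\}$ and on $\{a+1,\dots,n\}$, while the two cases use different columns of $P$ and different rows of $P'$. For $(\gamma)$ it follows from $\nu_i\leq\nu_k<\nu_j$. Note also that every entry of $P$ in the list has index sum greater than $n+\delta$.

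\smallskip
\emph{Step 3: the diagonal.} The vector $(\ell_{11},\dots,\ell_{nn})$ is a sum of monomials, each multiplied by a vector in $\kk^n$. Up to nonzero scalars, the vector of $P_{ik}P'_{ki}$ is $\epsilon_i-\epsilon_k$, and that of $Q_{ik}R'_{ik}$ is $\epsilon_i+\epsilon_k$. In order of decreasing weight, the monomials fall into four groups:
\begin{enumerate}
\item[(i)] $P_{jk}P'_{kj}$ with $j,k>a$ and $j\neq k$, of weight $\Omega-(j+k-\kappa_j)^2$;
\item[(ii)] $Q_{st}R'_{st}$, of weight $\Omega'+O(1)$;
\item[(iii)] $P_{ki}P'_{ik}$ with $i\leq a<k$, of weight $-(k-n-\delta)^2$;
\item[(iv)] the other $Q_{ik}R'_{ik}$, of weight $-\Omega'+O(1)$.
\end{enumerate}
The heaviest monomials in (i) are $P_{j,a+1}P'_{a+1,j}$, $j\geq a+2$, and their vectors span all the vectors of group (i). We call these monomials and $Q_{st}R'_{st}$ \emph{distinguished}. In type $D$ we also distinguish the heaviest monomials $P_{ni}P'_{in}$ of (iii).

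The distinguished monomials are coprime to each other and to those of Step 2. Those from (i) and (iii) are given by the formulas $(\beta)$ and $(\alpha)$ with $i=j$, and their entries of $P$ again have index sum greater than $n+\delta$. For (ii), first exclude type $D_n$ with $n$ even. Then $Q_{st}$ has no index $\leq a$, so it does not occur in $(\gamma)$. An occurrence of $R'_{st}$ in $(\gamma)$ would force $k=j$ in type $C$, $\nu_i=-a-1$ in type $B_n$ with $n$ odd, and $(i,j)\in\Xi$ in the two other cases. None of these is possible. In type $D_n$ with $n$ even, the pairs in $(\gamma)$ have $0<\nu_j<a$, whereas $Q_{1,a+1}$ would need $\nu_j=a$ and $R'_{1,a+1}$ would need $\nu_j=0$.

\smallskip
\emph{Step 4: the components in $\lie u$.} Let $\eta=1$ in type $C$ and $\eta=0$ otherwise, and read $*$ as $n+1$. Set
\[
w(Q'_{kj})=2kj+(M+2\eta)(k+j)+\text{const}.
\]
Take the constant large for the $Q'_{k*}$ and much larger for the other entries, so that the unspecified terms of $u_{i*}$ and $u_{ij}$ are negligible. Apart from this constant, $w(P_{ik}Q'_{kj})$ equals $M(j-i)-(i+k-j-\eta)^2$ plus a number independent of $k$ and $M$. So the initial monomial of $u_{ij}$, for $i<j+\eta$, is
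\[
P_{ik}Q'_{kj},\qquad k=j+\eta-i.
\]
(For $i=j$ its coefficient is $2\neq0$.) Since $k\leq j$, each factor determines $(i,j)$. Since $i+k\leq n+\delta$, these entries of $P$ have not been used before.

\smallskip
\emph{Step 5: the second pair.} We have treated all positive roots, and we use these weights for $(X_1,Y_1)$.

The substitution $P\mapsto P^t$, $P'\mapsto-P'^t$, $Q\leftrightarrow R'$ takes $\ell_{ij}$ to $\ell_{ji}$. It preserves the weights and the index sums of the entries of $P$. Transport Steps 1--3 by this substitution, and then perform Step 4. This treats $\lie u$ and the $\ell_{ij}$ with $i>j$, with the same vectors and weights on the diagonal. Next apply an automorphism of $\g$ inducing $\epsilon_i\mapsto-\epsilon_{n+1-i}$. The resulting weights treat all negative roots, and we use them for $(X_2,Y_2)$.

For each root $\alpha$, add a fixed large multiple of the height of $\alpha$ to the weights of the $\alpha$-coordinates of $X_1$ and $Y_1$. Then the first commutator dominates the positive root components of $\mu$, and the second dominates the negative ones. The weights of the diagonal monomials do not change.

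The vectors of the distinguished monomials of the two pairs span $\kk^n$. If $n$ is odd or the type is $D$, those from (i) and (iii) span the vectors with coordinate sum zero, and $\epsilon_s+\epsilon_t$ has nonzero sum. In the other cases the first pair gives $\epsilon_{a+1},\dots,\epsilon_n$ and the second gives $\epsilon_1,\dots,\epsilon_a$.

Break ties by a small perturbation of the weights. Select each diagonal monomial of $\mu$ whose vector is not in the span of the vectors of heavier ones. By Step 3 and the last paragraph, only distinguished monomials are selected, and their vectors form a basis of $\kk^n$. The components of the diagonal of $\mu$ in this basis have the selected monomials as initial terms.
\end{proof}

\section{The quadratic part at a closed orbit}\label{sec:local}

Let $G\subset\GL(E)$ be as in \S\ref{subsec:groups}, let $g\geq2$, and let $f$ be $\mu$ or $\Phi$. Fix a point $x=(x_1,\dots,x_{2g})$ of the source. Its components act on $\End E$ by the adjoint action. We write $\U^x$ for the invariants in a stable subspace $\U$, and we put $\h=\g^x$.

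Extend $f$ to $\lie{gl}(E)^{2g}$ or $\GL(E)^{2g}$. For $u\in(\End E)^{2g}$, consider
\[
\tilde f(u)=\mu(x+u)-\mu(x)\quad\text{or}\quad
\tilde f(u)=\Phi\bigl(((1+u_i)x_i)_i\bigr)\,\Phi(x)^{-1}-1.
\]
Let $L$ be the linear part of $\tilde f$, and put $f_A=\tr(A\tilde f)$ for $A\in\End E$.

\begin{lemma}\label{lem:beta}
There is a bilinear form $\beta$ on $(\End E)^{2g}$, invariant under the centralizer of $x$ and alternating on $\ker L$, with the following properties.
\begin{enumerate}
\item Suppose that $A$ commutes with $x$. Then multiplication by $A$ preserves $\ker L$, and $\beta(uA,u')=\beta(u,Au')$. The function $f_A$ has no linear part, and its quadratic part is $\theta_A(u)=\beta(Au,u)$.
\item Let $\U\subset\End E$ be $x$-stable and nondegenerate for the trace form. Then $\beta$ is nondegenerate on $\U^{2g}$, and $L(\U^{2g})$ is the perpendicular of $\U^x$ in $\U$. Hence the rank of $\beta$ on $\U^{2g}\cap\ker L$ is at least
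\[
(2g-2)\dim\U+2\dim\U^x.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu$, take $\beta(u,u')=\sum_i\tr(u_{2i-1}u'_{2i}-u_{2i}u'_{2i-1})$. All the assertions except the last follow at once from the invariance of the trace.

For $\Phi$, move the factors $(1+u_i)^{\pm1}$ to the left. This gives
\[
1+\tilde f(u)=\prod_{j=1}^{4g}(1+v_j+e_jv_j^2+\cdots),
\]
where $e_j=1$ if the $j$th letter of the word is an inverse and $e_j=0$ otherwise. Here $v_j$ is the conjugate of the corresponding $(-1)^{e_j}u_i$ by an initial subword. So $L(u)=\sum_jv_j$, and (1) holds for
\[
\beta(u,u')=\sum_{j<l}\langle v_j,v'_l\rangle+\sum_i\langle u_i,u'_i\rangle .
\]
On $\ker L$, the quadratic part of the identity $\det(1+\tilde f)=1$ reads $\beta(u,u)=0$.

The form $\beta$ is block triangular, with one diagonal block for each commutator. Consider the first, $aba^{-1}b^{-1}$; the others differ only by a conjugation. Write the adjoint action as multiplication, and put $d=ba^{-1}b^{-1}$, $u_1=as$ and $u_2=t$. Then
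\[
(v_1,v_2,v_3,v_4)=a\,(s,\,t,\,-bs,\,-dt).
\]
With $r'=s'+b^{-1}dt'$, the diagonal block is
\[
\langle s,r'\rangle+\langle s+t,\,t'-br'\rangle,
\]
which is nondegenerate on $\U^2$. An element $A\in\U$ is perpendicular to all sums $v_1+\dots+v_4$ if and only if $b$ and $d$ fix $a^{-1}A$, that is, if and only if $a$ and $b$ fix $A$. Treating the commutators in turn gives the image of $L$.

The rank estimate follows in both cases, since restriction to a subspace of codimension $e$ lowers the rank of a bilinear form by at most $2e$.
\end{proof}

Put $K=\g^{2g}\cap\ker L$. The next proposition disposes of the center of $\h$.

\begin{proposition}\label{prop:local}
Let $Z\subset G$ be a torus centralizing $x$ and $\h$, whose Lie algebra $\z$ contains the center $\lie c$ of $\g$. Let $S\subset K^Z$ be a subspace on which $\theta_A$ vanishes for all $A\in\z$. If the map $S\to(\h/\z)^*$ defined by the $\theta_A$ is FFR, then $f$ is FFR at $x$.
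\end{proposition}

\begin{proof}
The differentials of the weights of $Z$ on $\g$ span $(\z/\lie c)^*$. Choose weights $\chi_1,\dots,\chi_r$ whose differentials form a basis, and let $A_1,\dots,A_r\in\z$ lift the dual basis. Apply Lemma \ref{lem:beta}(2) to $\g_{\chi_l}\oplus\g_{-\chi_l}$. The rank is at least $4$, so the weight spaces $K_{\pm\chi_l}$ contain planes $S_l^\pm$ which $\beta$ pairs perfectly. For $A\in\z$ and $u_\pm\in S_l^\pm$, Lemma \ref{lem:beta} gives
\[
\theta_A(u_++u_-)=\beta(Au_+,u_-)-\beta(u_+A,u_-)=d\chi_l(A)\,\beta(u_+,u_-).
\]
Since $\theta_A$ is $Z$-invariant, it has no cross terms between $S$ and the spaces $S_l=S_l^+\oplus S_l^-$, nor between different $S_l$.

Let $K'$ be a complement to $K$ in $\g^{2g}$. Restrict $f$ to a smooth subvariety through $x$ with tangent space $S\oplus\bigoplus_lS_l\oplus K'$. Give the coordinates on $S$, $S_l$ and $K'$ the weights $-4$, $-5$ and $-7$. As components of $f$ we may take the $f_A$, where $A$ runs through a basis of a complement to $\lie c$ in $\g$. Their initial forms are as follows.
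\begin{itemize}
\item A basis of a complement to $\h$ in $\g$ gives linear coordinates on $K'$.
\item A basis of a complement to $\z$ in $\h$ gives the forms $\theta_A|_S$.
\item The element $A_l$ gives the quadric $\beta(u_+,u_-)$ on $S_l$.
\end{itemize}
Together they define a product of FFR maps, and Lemma \ref{lem:ops} applies.
\end{proof}

Now let $G$ be classical. Choose a maximal chain of $x$-stable subspaces of $E$, required to be isotropic if $G\neq\GL(E)$. Taking the limit under a corresponding cocharacter of $G$, we obtain a point $x^{ss}\in\overline{Gx}$ which acts semisimply on $E$. Indeed, if $W$ is the largest isotropic member of the chain, then every stable subspace of $W^\perp/W$ is nondegenerate and so has a stable complement.

Suppose that $x$ acts semisimply, with isotypic decomposition $E=\bigoplus_i M_i\otimes V_i$. If $G\neq\GL(E)$, a component is either isotropic and dual to another one, or nondegenerate. In the second case its form is the product of a form on $M_i$ and an $x$-invariant form on $V_i$. When $M_i$ is an orthogonal plane, we split it into its two isotropic lines and regard the result as a dual pair. Thus $\h=\bigoplus_i\h_i$, where $\h_i$ is $\lie{gl}(M_i)$ (taken once for each dual pair), $\lie{sp}(M_i)$, or $\lie{so}(M_i)$ with $\dim M_i\geq3$.

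\begin{corollary}\label{cor:classical}
In this situation, if $\mu$ is FFR for each $\h_i$, then $f$ is FFR at $x$.
\end{corollary}

\begin{proof}
Let $Z$ be the product of the centers of the factors $\GL(M_i)$. Let $\U_i=\End V_i$ if $\h_i=\lie{gl}(M_i)$. Otherwise let $\U_i$ be the space of self-adjoint endomorphisms of $V_i$. Then $\h_i\otimes\U_i$ embeds in $\g^Z$, acting by the negative transpose on the second member of a dual pair.

Apply Lemma \ref{lem:beta} to the action of $x$ on $V_i$, obtaining $L_i$ and $\beta_i$. The space $\U_i$ is nondegenerate and contains the identity. Hence $\U_i^{2g}\cap\ker L_i$ contains a subspace $W_i$ with a symplectic basis $e_1,e_1',\dots,e_g,e_g'$. For $A,X_l,Y_l\in\h_i$ we get
\[
\theta_A\Bigl(\sum_lX_l\otimes e_l+Y_l\otimes e'_l\Bigr)=c_i\,\tr_{M_i}\Bigl(A\sum_l[X_l,Y_l]\Bigr),
\]
where $c_i=2$ for a dual pair and $c_i=1$ otherwise. Different indices $i$ involve different summands of $E$. So Proposition \ref{prop:local} applies to $S=\bigoplus_i\h_i\otimes W_i$.
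\end{proof}

\section{Copies of the adjoint representation}\label{sec:adjoint}

\subsection{Classical types}

\begin{lemma}\label{lem:isotropic}
Let $\g$ be $\lie{so}(E)$ or $\lie{sp}(E)$ with $p$ odd. Let $C\subset\mu^{-1}(0)\subset\g^4$ be an irreducible variety. If the components of each point of $C$ generate a nilpotent associative subalgebra of $\End E$, then $\dim C\leq2\dim\g$.
\end{lemma}

\begin{proof}
For $x\in C$, let $E_i\subset E$ be the sum of the images of all words of length $i$ in $x$. On a smooth dense open subset of $C$, the $E_i$ form a flag of subbundles ending in $0$. Let $y$ be a tangent vector at a point $x$ of this subset. The corresponding first order deformation of the flag is $(1+\varepsilon\xi)E_\bullet$ for some $\xi\in\End E$. Hence $y=[\xi,x]+u$, where the components of $u$ map each $E_i$ into $E_{i+1}$.

Both $y$ and $[\xi,x]$ lie in $\ker L$. Moreover, $\beta([\xi,x],y')=\tr(\xi L(y'))$ vanishes for $y'\in\ker L$. For two tangent vectors we therefore have $\beta(y,y')=\beta(u,u')=0$. Since $\beta$ is a symplectic form on $\g^4$, the lemma follows.
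\end{proof}

\begin{proposition}\label{prop:classical}
If $G$ is classical and $g\geq2$, then $\mu$ is FFR.
\end{proposition}

\begin{proof}
We may assume that $g=2$, and we use induction on $\dim E$. Proposition \ref{prop:gl} covers $\lie{gl}_n$, and hence $\lie{sl}_n$ for $p\nmid n$. In view of the isomorphisms in low rank, we may assume that $\g$ is as in Proposition \ref{prop:BCD}. Then $\mu$ is flat at $0$ by Theorem \ref{thm:fedder}(1).

Suppose that $\mu^{-1}(0)$ is not strongly $F$-regular. Let $C$ be the $G$-stable cone given by Lemma \ref{lem:center}, where now $d=2\dim\g$. Let $x\in C$, so that $x^{ss}\in C$. If $x^{ss}\neq0$, then all the spaces $M_i$ attached to it have smaller dimension than $E$. By induction and Corollary \ref{cor:classical}, $\mu$ is then FFR at $x^{ss}$, contradicting Lemma \ref{lem:center}(1). So $x^{ss}=0$, and $x$ generates a nilpotent algebra.

Lemma \ref{lem:isotropic} gives $\dim C\leq d$. By Lemma \ref{lem:center}(3), $C$ is a nonzero $G$-submodule of $\g^4$. As $\g$ is a simple module, $C$ projects onto one of the four factors. But the components of points of $C$ are nilpotent, a contradiction.
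\end{proof}

\subsection{Exceptional types}

\begin{proposition}\label{prop:five}
Let $\g$ be exceptional with $p$ good, or let $\g=\lie{sl}_m$ with $m\geq3$ and $p$ odd. If $g\geq5$, then $\mu\colon\g^{2g}\to\g$ is FFR.
\end{proposition}

\begin{proof}
Let $T$ be a maximal torus of the simply connected group. Let $\lie k$ be the fixed algebra of a Chevalley involution, spanned by the elements $e_\alpha-e_{-\alpha}$. For $\lie{sl}_m$ it is $\lie{so}_m$. For $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ it has type $A_1A_1$, $C_3A_1$, $C_4$, $A_7$, $D_8$, respectively \cite{Springer}. So $\mu\colon\lie k^4\to\lie k$ is FFR by Proposition \ref{prop:classical}. Choose $t\in T$ with $\alpha(t)^2\neq1$ for all roots $\alpha$. Then
\[
\g=\lie k\oplus\operatorname{Ad}(t)\lie k\oplus\lie t.
\]
Restrict the first two pairs $(X_i,Y_i)$ to $\lie k$ and the next two to $\operatorname{Ad}(t)\lie k$. Restrict the fifth to the span of the $e_{\pm\alpha}$ with $\alpha$ simple. The $\lie t$-component of $\mu$ becomes
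\[
\sum_{\alpha\text{ simple}}(x_\alpha y_{-\alpha}-x_{-\alpha}y_\alpha)h_\alpha,
\]
and these $h_\alpha$ form a basis of $\lie t$. Give the first four pairs weight $-1$ and the fifth weight $-2$. The initial forms then define a product of FFR maps, and Lemma \ref{lem:ops} applies.
\end{proof}

Over $\mathbb C$, the five exceptional shells with $g=2$ are complete intersections with rational singularities \cite[Theorem 4.7]{HSS}. A variety with rational singularities has $F$-rational reductions for almost all $p$ \cite{Hara,MS}, and $F$-rational Gorenstein rings of finite type over $\kk$ are strongly $F$-regular \cite{HH,HH94}. So we may fix $p_0\geq11$ such that $\mu$ is FFR for all exceptional $\g$ when $g\geq2$ and $p\geq p_0$. With Propositions \ref{prop:classical} and \ref{prop:five}, this proves the following.

\begin{theorem}\label{thm:lie}
Let $G$, $p$ and $g$ be as in Theorem \ref{thm:A}. Then $\mu\colon\g^{2g}\to\g$ is FFR.
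\end{theorem}

\begin{corollary}\label{cor:V}
If $V$ is as in Theorem \ref{thm:A}, then its moment map is FFR.
\end{corollary}

\begin{proof}
Weights adapted to a composition series of $V$ give, as initial forms, the moment map of the semisimplification of $V$. That module has $g\,\g$ as a direct summand. Now apply Lemma \ref{lem:ops}.
\end{proof}

\section{Applications to representation varieties}\label{sec:group}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume that $G$ is as in \S\ref{subsec:groups}. The set of points where $\Phi$ is not FFR is closed and stable under conjugation. If $G$ is classical, this set contains no point $x^{ss}$, by Corollary \ref{cor:classical} and Proposition \ref{prop:classical}. So it is empty.

Let $G$ be exceptional. It suffices to consider a point $x$ with closed orbit. The identity component $H$ of its centralizer is reductive \cite{Richardson}. In very good characteristic, the scheme-theoretic centralizer of any closed subgroup of $G$ is smooth \cite[Theorem 1.2]{BMRT}. Applied to the subgroups generated by $x$, and by $x$ together with $H$, this shows that $\h$ is the Lie algebra of $H$ and that the center of $H$ is smooth. Let $Z$ be the connected center of $H$. Then $\h/\z$ is the Lie algebra of the adjoint group of $H$.

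The prime $p$ is good for $H$, because $p\geq5$ and $H$ can have a factor $E_8$ only if $G$ has type $E_8$. Hence $(\h/\z)^*\simeq\bigoplus_i\lie s_i$, where the $\lie s_i$ are the Lie algebras of the simply connected covers of the simple factors of $H$. Each map $\mu\colon\lie s_i^{2g}\to\lie s_i$ is FFR. This is Theorem \ref{thm:lie} unless $\lie s_i=\lie{sl}_m$ with $p\mid m$. In that case $p\leq m\leq9$, so $g\geq5$ and Proposition \ref{prop:five} applies. Let $\bar{\lie s}_i$ be the quotient of $\lie s_i$ by its center. It is a simple orthogonal $H$-module and a composition factor of $\h$.

We verify the hypothesis of Proposition \ref{prop:local} for $S=K^Z$. Since $p$ is odd, Lemma \ref{lem:beta} gives
\[
\theta_A(u)=\tfrac12\beta([A,u],u),\qquad A\in\h,\ u\in K.
\]
So $\theta_A$ vanishes on $S$ for $A\in\z$. Moreover, the $\theta_A$ are pulled back from the moment map of the symplectic $H$-module $\bar S=S/\operatorname{rad}(\beta|_S)$. It is enough to show that this moment map is FFR.

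Apply Lemma \ref{lem:beta}(2) to $\U=\g^Z$. It shows that $\U^{2g}/S\simeq(\U/\h)^*$ and that $\operatorname{rad}(\beta|_S)$ embeds in $\U/\h$. Hence the self-dual module $\bar{\lie s}_i$ occurs at least $2g$ times as a composition factor of $\bar S$.

Filter $\bar S$ by a maximal chain of isotropic submodules together with their perpendiculars. The associated graded module is symplectic and semisimple. Its $\bar{\lie s}_i$-isotypic component is $\bar{\lie s}_i\otimes W_i$, where $W_i$ is symplectic of dimension at least $2g$. So its moment map pulls back, along a linear map from $\bigoplus_i\lie s_i^{2g}$, to the product of the maps $\mu\colon\lie s_i^{2g}\to\lie s_i$. It is therefore FFR by Lemma \ref{lem:ops}(2). For weights adapted to the filtration, its components are the initial forms of those of the moment map of $\bar S$. Lemma \ref{lem:ops}(4) completes the proof.
\end{proof}

Since no odd prime is excluded in types $B$, $C$ and $D$, we obtain an integral statement.

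\begin{corollary}
Let $G$ be a split semisimple group over $\mathbb Z[1/2]$ whose simple factors have type $B$, $C$ or $D$, and let $g\geq2$. Then $\Hom(\pi,G)$ is a normal local complete intersection, flat over $\mathbb Z[1/2]$. Its geometric fibers of positive characteristic are strongly $F$-regular, and its generic fiber has rational singularities.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:B} and the fiberwise criterion for flatness, $\Phi$ is flat at every closed point of $G^{2g}$, hence everywhere. So $\Phi^{-1}(1)$ is a flat local complete intersection. Its closed fibers are strongly $F$-regular, and therefore its generic fiber has rational singularities \cite{Smith}. A flat scheme with normal fibers over a regular base is normal.
\end{proof}

\end{document}
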